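\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\En}{\mathcal E}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Poincar\'e--Sobolev inequalities for nonconvex functionals]
{On critical Poincar\'e--Sobolev inequalities for nonlocal nonconvex functionals}
\author{Claude}
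\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 46E35. Secondary: 26D10, 46E36.}
\keywords{Poincar\'e--Sobolev inequality, nonconvex functional, truncation method.}

\begin{abstract}
We prove the Poincar\'e--Sobolev inequality with critical exponent for the
nonconvex functional of Bourgain and Nguyen in the endpoint case $p=1$. More
generally, we obtain it with the Lorentz norm $L^{p^*,p}$ for the functionals of
Brezis, Seeger, Van Schaftingen and Yung, on doubling spaces with a Poincar\'e
inequality. In $\R^n$ our range $-n<\gamma\le-1$ of their parameter is exact. We
also prove an isoperimetric inequality for the Bourgain--Nguyen functional, and
show that the threshold in its global Sobolev inequality cannot be a constant:
the optimal one is a double logarithm.

The main tool is a substitute for the truncation method, which we combine with a
self-improving argument.
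\end{abstract}

\maketitle

\section{Introduction: background and motivation}

Let $1\le p<n$ and $p^*=\frac{np}{n-p}$. In its Lorentz form, the
Poincar\'e--Sobolev inequality on a cube $Q\subset\R^n$ reads
\begin{equation}\label{classical}
\inf_{c\in\R}\|u-c\|_{L^{p^*,p}(Q)}\le C\,\|\nabla u\|_{L^p(Q)}.
\end{equation}
It can be proved in two steps. The Poincar\'e inequality on subcubes
self-improves to an estimate in $L^{p^*,\infty}$, see \cite{FPW,HK}. Maz'ya's
truncation method \cite{M} then turns the weak norm into the norm in
\eqref{classical}. Truncation is also available for Gagliardo seminorms
\cite{DIV}.

This paper concerns energies for which the second step breaks down. The model is
\begin{equation}\label{defI}
I_\delta(u;A)=\iint_{\substack{x,y\in A\\ |u(x)-u(y)|>\delta}}
\frac{\delta^p}{|x-y|^{n+p}}\,dx\,dy,\qquad \delta>0,
\end{equation}
and we write $I_\delta(u)=I_\delta(u;\R^n)$. Its behaviour as $\delta\to0$
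characterizes Sobolev spaces \cite{N1,BN}. For $p=1$ it is the basic nonconvex
approximation of the total variation studied by Brezis and Nguyen \cite{BrN}.
The functional only records whether a difference exceeds $\delta$, and forgets
by how much. Nevertheless a single value of $\delta$ controls the oscillation.

\begin{lettertheorem}[{\cite[Theorem 1]{N2}}]\label{thmA}
Let $p\ge1$ and $\delta>0$. If $u$ is measurable in a ball $B\subset\R^n$ of
radius $r$, then
\[
\frac1{|B|^2}\int_B\int_B|u(x)-u(y)|^p\,dx\,dy
\le C\big(r^{p-n}I_\delta(u;B)+\delta^p\big).
\]
\end{lettertheorem}

For $1<p<n$, Nguyen showed that the exponent on the left can be raised to $p^*$,
see \cite{N2,NS2}. The endpoint case $p=1$ was left open there, and we have not
found it settled elsewhere. Self-improvement of Theorem~\ref{thmA} gives only
the weak space $L^{\frac n{n-1},\infty}$. The obstruction to truncation is easy
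to see. A pair with $u(x)=2^N\delta$ and $u(y)=0$ is counted once in
$I_\delta(u)$, but it is counted for about $N$ of the dyadic truncations of $u$.

Brezis, Seeger, Van Schaftingen and Yung \cite{BSVY} embedded \eqref{defI} in the
family
\begin{equation}\label{defPhi}
\Phi_\lambda(u;A)=\iint_{\substack{x,y\in A\\ |u(x)-u(y)|>\lambda|x-y|^{b}}}
\lambda^p\,|x-y|^{\gamma-n}\,dx\,dy,\qquad b:=1+\frac\gamma p,
\end{equation}
where $\gamma\in\R$ and $\lambda>0$. The choice $\gamma=-p$ gives $I_\lambda$. On
a metric measure space $(X,d,\mu)$ the corresponding functional is
\begin{equation}\label{defE}
\En_\lambda(u;A)=\iint_{\substack{x,y\in A,\ x\ne y\\ |u(x)-u(y)|>\lambda d(x,y)^{b}}}
\frac{\lambda^p\,d(x,y)^{\gamma}}{V(x,y)}\,d\mu(x)\,d\mu(y),
\qquad V(x,y):=\mu\big(B(x,d(x,y))\big).
\end{equation}
Nguyen raised the problem of extending his inequalities to metric spaces
\cite[p.~489]{N2}, and asked whether Theorem~\ref{thmA} holds for $\Phi_\lambda$
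\cite[Open Question 33]{N3}. At the level of the $L^p$ norm both questions were
answered very recently. In $\R^n$ this is due to Picenni \cite{P} for $\gamma<-p$
and to Dai, Yang, Yuan and Zhao \cite{DYYZ} for $\gamma\le-1$. In metric spaces
we have the following result of Dai, Hyt\"onen, Yang, Yuan and Zhao, written in
our normalization.

\begin{lettertheorem}[{\cite[Theorem 1.1]{DHYYZ}}]\label{thmB}
Let $X$ be a complete doubling space supporting a $(1,q)$-Poincar\'e inequality,
let $1\le q\le p$ and let $\gamma\le-q$. There are $C$ and $\Lambda$ such that,
for balls $B$ of radius $R<\diam X$,
\[
\frac1{\mu(B)^2}\int_B\int_B|u(x)-u(y)|^p\,d\mu(x)\,d\mu(y)
\le C\,\frac{R^p}{\mu(B)}\,\En_\lambda(u;\Lambda B)+C\lambda^pR^{bp}.
\]
\end{lettertheorem}

Our main result replaces the $L^p$ norm in Theorems~\ref{thmA} and~\ref{thmB} by
the critical Lorentz norm. It includes the case $p=1$.

We also examine the global inequality
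\begin{equation}\label{falseglobal}
\Big(\int_{\{|u|>\lambda\delta\}}|u|^{p^*}dx\Big)^{1/p^*}\le C\,I_\delta(u)^{1/p},
\qquad u\in L^p(\R^n),
\end{equation}
with $C$ and $\lambda$ depending only on $n$ and $p$. For $1<p<n$ this is the
form in which the Sobolev inequality of \cite{N2} is usually quoted, see for
instance \cite{NS1}. It turns out that \eqref{falseglobal} is false for every
$1\le p<n$: the factor $\lambda$ has to depend on $u$. We determine this
dependence.

\section{Statement of the main results}

For a measure $\sigma_0$ on a set $A$ we use the Lorentz quasinorm
\[
\|f\|_{L^{p^*,p}(A,\sigma_0)}
=\Big(\int_0^\infty s^{p-1}\,\sigma_0\big(\{x\in A:|f(x)|>s\}\big)^{p/p^*}ds\Big)^{1/p}.
\]
Since $p<p^*$, it dominates a multiple of the $L^{p^*}$ norm. All functions are
real valued and measurable.

\subsection{Local inequalities}

Let $X$ be a metric space with at least two points, and let $\mu$ be a Borel
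regular measure which is positive and finite on balls. Balls are open. We assume
that
\begin{equation}\label{dim}
\mu(B(y,s))\ge c_D\Big(\frac sr\Big)^D\mu(B(x,r)),
\qquad y\in B(x,r),\quad 0<s\le r.
\end{equation}
In particular $\mu$ is doubling. We also assume the $(1,q)$-Poincar\'e inequality
\begin{equation}\label{PI}
\frac1{\mu(B)}\int_B|f-f_B|\,d\mu
\le C_P\,r\Big(\frac1{\mu(\sigma B)}\int_{\sigma B}g^q\,d\mu\Big)^{1/q}
\end{equation}
for all balls $B$ of radius $r$, all integrable $f$ and all upper gradients $g$
of $f$. Here $f_B$ is the average of $f$ and $\sigma\ge1$ is fixed. The
\emph{data} are $p,q,\gamma,D,c_D,C_P$ and $\sigma$.

\begin{theorem}\label{main}
Let $1\le q\le p<D$, let $-D<\gamma\le-q$ and put $p^*=\frac{Dp}{D-p}$. There are
$C$ and $\Lambda$, depending only on the data, such that
\begin{equation}\label{mainineq}
\inf_{c\in\R}\|u-c\|_{L^{p^*,p}\left(B_0,\frac{\mu}{\mu(B_0)}\right)}
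\le C\,R\,\Big(\frac{\En_\lambda(u;\Lambda B_0)}{\mu(B_0)}\Big)^{1/p}+C\lambda R^{b}
\end{equation}
for every ball $B_0$ of radius $R\le2\diam X$, every $\lambda>0$ and every
$u:X\to\R$.
\end{theorem}

In Euclidean space no dilation is needed, and the range of $\gamma$ is exact.

\begin{theorem}\label{cube}
Let $1\le p<n$ and $\gamma\in\R$. There is $C=C(n,p,\gamma)$ such that
\begin{equation}\label{cubeineq}
\inf_{c\in\R}\|u-c\|_{L^{p^*,p}(Q)}
\le C\,\Phi_\lambda(u;Q)^{1/p}+C\lambda\,\ell(Q)^{\frac{n+\gamma}p}
\end{equation}
for all cubes $Q\subset\R^n$, all $\lambda>0$ and all $u$, if and only if
$-n<\gamma\le-1$.
\end{theorem}

Taking $p=1$ and $\gamma=-1$ settles the endpoint case.

\begin{corollary}\label{endpoint}
Let $n\ge2$ and $p=1$. For every cube $Q$, every $\delta>0$ and every $u$,
\[
\inf_{c\in\R}\|u-c\|_{L^{\frac n{n-1},1}(Q)}
\le C_n\big(I_\delta(u;Q)+\delta\,\ell(Q)^{n-1}\big).
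\]
\end{corollary}

\begin{remark}
The functionals of \cite{BrN} have the integrand
$\delta\varphi(|u(x)-u(y)|/\delta)|x-y|^{-n-1}$, with $\varphi\ge0$ nondecreasing
and not identically zero. Each of them dominates a multiple of $I_{a\delta}$ for
some $a>0$. Hence Corollary~\ref{endpoint} holds for all of them, with a constant
depending on $\varphi$.
\end{remark}

\subsection{An isoperimetric inequality and the global threshold}

For $u:\R^n\to\R$ let $m(t)=|\{|u|>t\}|$. The classical isoperimetric inequality
bounds $\int_0^\infty m(t)^{1-1/n}dt$ by the total variation of $u$. Its
counterpart for $I_\delta$ contains a shift.

\begin{theorem}\label{iso}
Let $n\ge2$ and $p=1$. If $m(t)<\infty$ for all $t>0$, then, with the convention
$0/0=0$,
\[
\int_0^\infty\frac{m(t+\delta)}{m(t)^{1/n}}\,dt\le C_n\,I_\delta(u).
\]
\end{theorem}

The shift $\delta$ cannot be reduced, because $I_\delta(\delta\chi_B)=0$ for a
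ball $B$. Our last result is the correct form of \eqref{falseglobal}.

\begin{theorem}\label{global}
Let $1\le p<n$ and $\delta>0$. For $u$ with $m(\delta)<\infty$ and
$0<I_\delta(u)<\infty$, put
\[
h(u)=\frac{1}{\log(n/p)}\,\log\log\Big(e+\frac{m(\delta)}{m_*}\Big),
\qquad m_*=\Big(\frac{I_\delta(u)}{\delta^p}\Big)^{\frac n{n-p}}.
\]
\begin{enumerate}
\item[(a)] There is $C=C(n,p)$ such that, for all such $u$ and all $t\ge\delta$,
\[
\|(|u|-t)_+\|_{L^{p^*,p}(\R^n)}\le C\,I_\delta(u)^{1/p}+C\delta\,m(t)^{1/p^*}.
\]
If $t\ge(h(u)+2)\delta$, the last term can be omitted.
\item[(b)] For every $C_0$ there is $A$ with the following property. For each
integer $N\ge2$ there is a bounded $u\ge0$ with compact support such that
$0<I_\delta(u)<\infty$, $h(u)\le N+A$ and
\[
\|(u-(N-1)\delta)_+\|_{L^{p^*}(\R^n)}>C_0\,I_\delta(u)^{1/p}.
\]
\end{enumerate}
\end{theorem}

Part (b) disproves \eqref{falseglobal}. It also shows that the threshold $h(u)$
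is optimal up to a bounded additive term, including the factor $1/\log(n/p)$.

\subsection{About the proofs}

We do not truncate the energy. Instead we construct a measure on $X\times\R$,
with mass controlled by the energy, whose restriction to $X\times[t,t+K]$ plays
the role of the energy of the truncation of $u$ between $t$ and $t+K$. This is
done in Section~\ref{sec:trunc}. In Section~\ref{sec:self} we insert this measure
in a good-$\lambda$ argument of the kind used in \cite{FPW,HK}, and sum over
dyadic levels as in Maz'ya's method.

Counting the places and scales at which $u$ oscillates above the threshold goes
back to \cite{BBN}. That one only has to pay at the interface between good and
bad scales appears, for dyadic intervals, in \cite{GP,P}. Medians are used for a
similar purpose in \cite{DHYYZ}. The new point is the localization of this cost
in the values of $u$. Theorems~\ref{thmA} and~\ref{thmB} are not used.

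\section{Preliminaries and known results}

From now on $C$ and $c$ are positive constants that depend only on the data. We
use the $5r$-covering lemma, the Lebesgue density theorem and the weak $(1,1)$
bound for the centered maximal operator $\mathcal M$, see \cite[Chapters 1--2]{H}.

\subsection{Consequences of the Poincar\'e inequality}

If $f$ is Lipschitz, then
\[
\Lip f(x)=\limsup_{y\to x}\frac{|f(y)-f(x)|}{d(x,y)}
\]
is an upper gradient of $f$ \cite[Proposition 1.14]{BB}. Also, $X$ is connected
\cite[Proposition 4.2]{BB}. Hence, by \cite[Corollary 3.8]{BB}, there is
$\alpha>0$ such that
\begin{equation}\label{RD}
\mu(B(y,\kappa r))\le C\kappa^\alpha\mu(B(x,r)),
\qquad y\in B(x,r),\quad 0<\kappa<1,
\end{equation}
for $r<2\diam X$. It follows that \eqref{RD} holds for $r$ up to any fixed
multiple of $\diam X$, with a larger $C$.

The next construction is due to Mac\'{\i}as and Segovia \cite{MS}.

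\begin{lemma}\label{lemU}
For each ball $B_0$ of radius $R$ there is an open set $U$ such that
$B_0\subset U\subset3B_0$ and $\mu(U\cap B(x,s))\ge c\,\mu(B(x,s))$ for all
$x\in U$ and $0<s\le6R$.
\end{lemma}

\begin{proof}
Put $U_0=B_0$, $U_{i+1}=\bigcup_{y\in U_i}B(y,2^{-i}R)$ and $U=\bigcup_iU_i$.
Choose $i\ge0$ with $3\cdot2^{-i}R\le s\le6\cdot2^{-i}R$. There is $y\in U_i$
with $d(x,y)<2^{1-i}R$. Then $B(y,2^{-i}R)\subset U\cap B(x,s)$, and we apply
\eqref{dim}.
\end{proof}

\subsection{Discrete median convolutions}

A median of $u$ on a set $A$ of finite positive measure is a number $\xi$ such
that $A\cap\{u>\xi\}$ and $A\cap\{u<\xi\}$ both have measure at most $\mu(A)/2$.
For such $\xi$, and for $\zeta\in\R$ and $\tau>0$,
\begin{equation}\label{median}
|\xi-\zeta|>\tau\quad\Longrightarrow\quad
\mu\big(A\cap\{|u-\zeta|>\tau\}\big)\ge\tfrac12\mu(A).
\end{equation}

We use the median convolutions of \cite{HKT}. For $k\in\Z$ let $r_k=2^{-k}$ and
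let $Z_k$ be a maximal $r_k$-separated subset of $X$. Normalizing the functions
$(2-d(\cdot,z)/r_k)_+$ gives a partition of unity $(\varphi_{k,z})_{z\in Z_k}$.
Each $\varphi_{k,z}$ is $C/r_k$-Lipschitz and vanishes outside $B(z,2r_k)$. Let
$\xi_{k,z}$ be a median of $u$ on $B(z,r_k)$, and put
\[
u_k=\sum_{z\in Z_k}\xi_{k,z}\,\varphi_{k,z},\qquad
S_k(x)=\{\xi_{k,z}:z\in Z_k,\ d(x,z)<3r_k\}.
\]
At most $C$ points $z$ occur in $S_k(x)$, and $u_k(x)$ lies in the convex hull of
$S_k(x)$. If $T:\R\to\R$ is bounded, then $f_k=\sum_zT(\xi_{k,z})\varphi_{k,z}$
is bounded and Lipschitz, $f_k(x)$ lies in the convex hull of $T(S_k(x))$, and
\begin{equation}\label{Lipfk}
\Lip f_k(x)\le C\,r_k^{-1}\diam T(S_k(x)).
\end{equation}

\section{A substitute for the truncation method}\label{sec:trunc}

In this section and the next we assume the hypotheses of Theorem~\ref{main}.
Dividing $u$ by $\lambda$, we take $\lambda=1$ and write $\En=\En_1$. We may
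assume that $u$ is a Borel function. Note that $1-b=-\gamma/p\ge1/p$. Put
\[
E=\{(y,z):y\ne z,\ |u(y)-u(z)|>d(y,z)^b\}.
\]
We fix a parameter $\theta\in(0,1)$. The number $\varepsilon>0$ below is taken
small in terms of $\theta$ and the data. Constants $C_\theta$ depend on $\theta$
and the data, while $C$ and $c$ remain independent of $\theta$.

\subsection{Good and bad points}

\begin{definition}
A point $x$ is \emph{$k$-bad} if $B=B(x,6r_k)$ satisfies
$(\mu\times\mu)(E\cap(B\times B))>\varepsilon\mu(B)^2$. Otherwise $x$ is
\emph{$k$-good}.
\end{definition}

Goodness will only be exploited when $r_k\le120(\sigma+1)\diam X$. By \eqref{RD}
we can choose $\kappa=\kappa(\varepsilon)\in(0,1)$ such that, for these $k$, we
have $\mu(B(z,\kappa r_k))\le\varepsilon\mu(B(x,6r_k))$ whenever
$z\in B(x,6r_k)$. Set
\[
\tau_k=(12r_k)^b\quad\text{if }b\ge0,\qquad
\tau_k=(\kappa r_k)^b\quad\text{if }b<0.
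\]

\begin{lemma}\label{lemgood}
If $x$ is $k$-good, there is $\zeta\in\R$ such that
\begin{equation}\label{good1}
\mu\big(B(x,6r_k)\cap\{|u-\zeta|>\tau_k\}\big)\le2\varepsilon\,\mu(B(x,6r_k)).
\end{equation}
Moreover, if $\varepsilon$ is small, then
\begin{equation}\label{good2}
\diam\big(S_k(x)\cup S_{k+1}(x)\big)\le2\tau_k.
\end{equation}
\end{lemma}

\begin{proof}
Let $B=B(x,6r_k)$. By Fubini's theorem there is $z\in B$ with
$\mu(\{y\in B:(y,z)\in E\})\le\varepsilon\mu(B)$. Take $\zeta=u(z)$. If $y\in B$
and $(y,z)\notin E$, then $|u(y)-\zeta|\le\tau_k$, except possibly when $b<0$ and
$d(y,z)<\kappa r_k$. This gives \eqref{good1}. Each element of
$S_k(x)\cup S_{k+1}(x)$ is a median on a subball of $B$ of measure at least
$c\mu(B)$. By \eqref{median} and \eqref{good1}, it lies within $\tau_k$ of
$\zeta$.
\end{proof}

\subsection{Distributing the energy over the levels}

Let $\Omega_k$ be the set of $k$-bad points, and define
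\[
\Gamma_k=\{x:\dist(x,\Omega_k)\le2r_k\},\qquad
\eta_k(x)=\min\big\{1,\ (2-\dist(x,\Omega_k)/r_k)_+\big\}.
\]
If $\Omega_k$ is empty, then $\Gamma_k=\emptyset$ and $\eta_k=0$. The set
$\Gamma_k$ is closed and $\eta_k$ is $1/r_k$-Lipschitz. We record that
\begin{equation}\label{eta}
\eta_k=1\ \text{near every $k$-bad point},\qquad
\eta_k=0\ \text{near every point outside }\Gamma_k.
\end{equation}
Define Borel measures $\nu_k$ on $X\times\R$ by
\[
\nu_k(A\times J)=r_k^\gamma\,
\mu\big(\{x\in A\cap(\Gamma_{k-1}\cup\Gamma_k):u_k(x)\in J\}\big).
\]
Thus a point near the bad set at scale $r_k$ is charged to the single level
$u_k(x)$.

\begin{lemma}\label{lemmass}
If $B$ is a ball of radius $s$, then
$\sum_{k:\,r_k\le s}\nu_k(B\times\R)\le C_\theta\,\En(u;19B)$.
\end{lemma}

\begin{proof}
Let $r_k\le2s$ and $x\in B\cap\Gamma_k$. There is a $k$-bad point $x'$ with
$d(x,x')<3r_k$, and $B(x',6r_k)\subset B(x,9r_k)\subset19B$. By doubling,
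\[
\varepsilon\le C\iint_{E\cap(19B)^2}
\frac{\chi_{\{d(x,y)<9r_k,\ d(y,z)<12r_k\}}}{\mu(B(y,r_k))^2}\,d\mu(y)\,d\mu(z).
\]
Integrate over $x\in B\cap\Gamma_k$. Since $V(y,z)\le C\mu(B(y,r_k))$ when
$d(y,z)<12r_k$, we get
\[
\mu(B\cap\Gamma_k)\le\frac C\varepsilon\iint_{E\cap(19B)^2}
\frac{\chi_{\{d(y,z)<12r_k\}}}{V(y,z)}\,d\mu(y)\,d\mu(z).
\]
Multiply by $r_k^\gamma$ and sum over $k$. As $\gamma<0$, the sum of $r_k^\gamma$
over $12r_k>d(y,z)$ is at most $Cd(y,z)^\gamma$.
\end{proof}

\subsection{The key lemma}

\begin{lemma}\label{key}
There is $K_0$, depending on $\theta$ and the data, with the following property.
Let $B$ be a ball of radius $r\le60\diam X$, and define $k_0$ by
$(\sigma+1)r\le r_{k_0}<2(\sigma+1)r$. Let $M>k_0$ be an integer and put
$\tau=\max_{k_0\le k\le M}\tau_k$. Suppose that $t\in\R$ and $K\ge K_0\tau$
satisfy
\begin{equation}\label{twosides}
\mu(B\cap\{u\le t\})\ge\theta\mu(B),\qquad
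\mu(B\cap\{u\ge t+K\})\ge\theta\mu(B).
\end{equation}
Then, with $J=[t,t+K]$,
\begin{equation}\label{keyineq}
1\le C_\theta\,\frac rK
\Big(\frac1{\mu(B)}\sum_{k=k_0}^M\nu_k(\sigma B\times J)\Big)^{1/p}
+C_\theta\,\frac r{r_M}\Big(\frac{\mu(\sigma B\cap\Gamma_{M-1})}{\mu(B)}\Big)^{1/q}.
\end{equation}
\end{lemma}

\begin{proof}
We take $K_0\ge8$. Since $r_M<2(\sigma+1)r$, the estimate is trivial unless
\begin{equation}\label{smallM}
\mu(B\cap\Gamma_{M-1})\le\tfrac\theta4\mu(B),
\end{equation}
which we assume. Let $T(s)=\min\{\max\{s,t+\frac K4\},t+\frac{3K}4\}$, and let
$f_k$ be the functions in \eqref{Lipfk} for this $T$. Put
\[
H_k=\{x\in\Gamma_{k-1}\cup\Gamma_k:u_k(x)\in J\},\qquad
g=\sum_{k=k_0}^M\frac{\tau_k}{r_k}\,\chi_{H_k}.
\]
The numbers $\tau_k/r_k$ are a fixed multiple of $r_k^{\gamma/p}$, so they grow
geometrically with $k$. Hence $g(x)$ is at most $C$ times its largest term, and
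\begin{equation}\label{gnorm}
\int_{\sigma B}g^p\,d\mu\le C_\theta\sum_{k=k_0}^M\nu_k(\sigma B\times J).
\end{equation}
Because $2\tau\le K/4$, we have the following observation.
\begin{itemize}
\item[$(*)$] If $\diam S\le2\tau$ and the convex hull of $S\subset\R$ contains a
point outside $J$, then $T$ is constant on $S$.
\end{itemize}

Every $x\in\sigma B$ is $k_0$-bad. Indeed, $B\subset B(x,6r_{k_0})$, and these
two balls have comparable measures. If $x$ were $k_0$-good and $\varepsilon$ is
small compared with $\theta$, then by \eqref{good1} both sets in \eqref{twosides}
would meet $\{|u-\zeta|\le\tau\}$. This would give $K\le2\tau$. So
$\eta_{k_0}=1$ on $\sigma B$.

We will apply the Poincar\'e inequality to the Lipschitz function
\begin{equation}\label{defv}
v=f_{k_0}+\sum_{k=k_0}^{M-1}\eta_k\,(f_{k+1}-f_k)
=f_M-\sum_{k=k_0}^{M-1}(1-\eta_k)(f_{k+1}-f_k).
\end{equation}

\emph{Step 1: the gradient of $v$.} Let $x\in\sigma B$ and $y\in X$, and write
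$\Delta f=f(y)-f(x)$. Summation by parts and $\eta_{k_0}(x)=1$ give
\[
\Delta v=\sum_{k=k_0}^{M-1}\Delta\eta_k\,\big(f_{k+1}(y)-f_k(y)\big)
+\sum_{k=k_0+1}^{M-1}\big(\eta_{k-1}(x)-\eta_k(x)\big)\Delta f_k
+\eta_{M-1}(x)\,\Delta f_M.
\]
Therefore, at the point $x$,
\begin{equation}\label{Lipv0}
\Lip v\le\sum_{k=k_0}^{M-1}|f_{k+1}-f_k|\Lip\eta_k
+\sum_{k=k_0+1}^{M-1}|\eta_{k-1}-\eta_k|\Lip f_k+\eta_{M-1}\Lip f_M.
\end{equation}
The point of this formula is that the two sums only see the interface between
good and bad points.

If $\Lip\eta_k(x)>0$, then $x$ is $k$-good and $x\in\Gamma_k$, by \eqref{eta}. By
\eqref{good2} and $(*)$, the $k$th term of the first sum is at most
$2\tau_kr_k^{-1}\chi_{H_k}(x)$.

If $\eta_{k-1}(x)\ne\eta_k(x)$, then one of these numbers is positive, so
$x\in\Gamma_{k-1}\cup\Gamma_k$. Also one of them is less than $1$, so $x$ is
$(k-1)$-good or $k$-good. In both cases \eqref{good2} gives
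$\diam S_k(x)\le2\max\{\tau_{k-1},\tau_k\}$. By \eqref{Lipfk} and $(*)$, the
$k$th term of the second sum is at most $C\tau_kr_k^{-1}\chi_{H_k}(x)$.

Finally $\Lip f_M\le CK/r_M$ by \eqref{Lipfk}. We conclude that
\begin{equation}\label{Lipv}
\Lip v\le Cg+CKr_M^{-1}\chi_{\Gamma_{M-1}}\qquad\text{on }\sigma B.
\end{equation}

\emph{Step 2: most points are regular.} For $x\in B\setminus\Gamma_{M-1}$ we have
$\eta_{M-1}(x)=0$. Let $k(x)$ be the least $k\ge k_0$ with $\eta_k(x)<1$. Then
$k(x)\le M-1$ and $x$ is $k(x)$-good. We call $x$ \emph{regular} if the set
\[
S(x)=\{u(x)\}\cup\bigcup_{k=k(x)}^MS_k(x)
\]
has diameter at most $2\tau$.

The balls $B(x,r_{k(x)})$ have finitely many different radii. Selecting maximal
disjoint families in order of decreasing radius, we find pairwise disjoint balls
$B_i=B(x_i,r_{k(x_i)})$ such that each $B(x,r_{k(x)})$ meets some $B_i$ of equal
or larger radius. For this $i$ we have $B(x,4r_k)\subset6B_i$ for all
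$k\ge k(x)$. Let $\zeta_i$ be given by \eqref{good1} for $x_i$ and $k(x_i)$, and
put $G_i=6B_i\cap\{|u-\zeta_i|>\tau\}$. Then $\mu(G_i)\le C\varepsilon\mu(B_i)$.

If $x$ is not regular, some element of $S(x)$ differs from $\zeta_i$ by more than
$\tau$. If this element is $u(x)$, then $x\in G_i$. Otherwise, by \eqref{median},
$G_i$ fills at least half of a ball $B(z,r_k)\subset B(x,4r_k)$, and so
$\mathcal M\chi_{G_i}(x)\ge c$. By the weak $(1,1)$ bound, the points of
$B\setminus\Gamma_{M-1}$ that are not regular lie in a set of measure at most
\[
C\sum_i\mu(G_i)\le C\varepsilon\sum_i\mu(B_i)\le C\varepsilon\mu(B).
\]
In the last step we used that $B_i\subset(2\sigma+3)B$. We take $\varepsilon$ so
small that $C\varepsilon\le\theta/4$. In view of \eqref{smallM}, there is a
measurable set $W\subset B$ of regular points with
$\mu(B\setminus W)\le\frac\theta2\mu(B)$.

\emph{Step 3: $v$ is close to $T(u)$.} We claim that
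\begin{equation}\label{close}
|v-T(u)|\le C\tau+Crg\qquad\text{on }W.
\end{equation}
Let $x\in W$. By regularity, $|f_k(x)-T(u(x))|\le2\tau$ for $k(x)\le k\le M$.

Suppose that $b\ge0$. Since $\eta_k(x)=1$ for $k_0\le k<k(x)$, the first formula
in \eqref{defv} gives
\[
v(x)=f_{k(x)}(x)+\sum_{k=k(x)}^{M-1}\eta_k(x)\big(f_{k+1}(x)-f_k(x)\big).
\]
By $(*)$ applied to $S(x)$, the $k$th term of this sum is at most
$2\tau\chi_{H_k}(x)$ in absolute value. Moreover
$\tau=\tau_{k_0}\le r_{k_0}\tau_k/r_k$ for $k\ge k_0$. This proves \eqref{close}.

Suppose that $b<0$. Then $\tau_k$ grows geometrically with $k$. If $\eta_k(x)<1$,
then $x$ is $k$-good. So the second formula in \eqref{defv} and \eqref{good2}
give $|v(x)-f_M(x)|\le2\sum_{k=k_0}^{M-1}\tau_k\le C\tau$, and \eqref{close}
follows again.

\emph{Step 4: conclusion.} By \eqref{twosides}, $T(u)$ takes each of the values
$t+\frac K4$ and $t+\frac{3K}4$ on a subset of $W$ of measure at least
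$\frac\theta2\mu(B)$. One of these values is at distance at least $K/4$ from
$v_B$. Hence, by \eqref{close},
\[
\frac{\theta K}8\le\frac1{\mu(B)}\int_W|T(u)-v_B|\,d\mu
\le\frac1{\mu(B)}\int_B|v-v_B|\,d\mu+C\tau+\frac{Cr}{\mu(B)}\int_Bg\,d\mu.
\]
We absorb the term $C\tau$ by taking $K_0\ge16C/\theta$. Now \eqref{keyineq}
follows from \eqref{PI}, \eqref{Lipv}, H\"older's inequality with $q\le p$, and
\eqref{gnorm}.
\end{proof}

\section{Self-improvement}\label{sec:self}

Fix a ball $B_0$ of radius $R\le2\diam X$, and let $U$ be given by
Lemma~\ref{lemU}. Put $B_1=60(\sigma+1)B_0$ and $\Lambda=19\cdot60(\sigma+1)$. We
assume that $\En(u;\Lambda B_0)<\infty$, and define
\[
\nu=\sum_{k:\,r_k\le60(\sigma+1)R}\nu_k,\qquad
A(t)=U\cap\{u>t\},\qquad a(t)=\frac{\mu(A(t))}{\mu(B_0)}.
\]
By Lemma~\ref{lemmass},
\begin{equation}\label{totalmass}
\nu(B_1\times\R)\le C_\theta\,\En(u;\Lambda B_0).
\end{equation}

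\subsection{A good-$\lambda$ inequality}

The next statement involves a large constant $K_1$, depending on $\theta$ and the
data, and a small constant $\kappa_0$, depending only on the data. Both are fixed
in the proof. Given $t\in\R$ and $K\ge K_1R^b$, we define a length $\rho$ and a
portion $e(t,K)$ of the energy as follows.

If $b\ge0$, we put $\rho=0$ and $e(t,K)=\nu(B_1\times[t,t+K])$. This is the only
case needed for $I_\delta$.

If $b<0$, we define $\rho\in(0,R]$ by $K=K_1\rho^b$, and $M$ by
$\rho/2<r_M\le\rho$. Let $\En^{(\rho)}$ be the part of the integral $\En(u;B_1)$
that comes from pairs with $\kappa_0\rho\le d(x,y)<2\rho$. We put
\[
e(t,K)=\nu(B_1\times[t,t+K])+\nu_M(B_1\times\R)+\En^{(\rho)}.
\]

\begin{proposition}\label{goodlambda}
There are $\theta_0$ and $C_1$, depending only on the data, such that the
following holds for $0<\theta\le\theta_0$. If $\mu(A(t))\le\frac12\mu(U)$ and
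$K\ge K_1R^b$, then
\begin{equation}\label{gl}
a(t+K)\le C_1\theta\,a(t)
+C_\theta\Big(a(t)^{p/D}+\Big(\frac\rho R\Big)^p\Big)
\frac{R^p\,e(t,K)}{K^p\mu(B_0)}.
\end{equation}
\end{proposition}

\begin{proof}
Let $s_i=6\cdot2^{-i}R$ for $i\ge0$. For $x\in A(t+K)$ consider the ratios
\[
\frac{\mu(A(t)\cap B(x,s_i))}{\mu(U\cap B(x,s_i))}.
\]
The ratio is at most $\frac12$ for $i=0$, since $U\subset B(x,s_0)$. For almost
every $x\in A(t+K)$ it tends to $1$, and we only consider such $x$. Let $s(x)$ be
the radius that precedes the first one for which the ratio exceeds $\frac12$, and
put $B_x=B(x,s(x))$. By Lemma~\ref{lemU} and doubling,
\begin{align}
\mu(B_x\cap A(t))&\ge c\,\mu(B_x),\label{stop1}\\
\mu(B(x,s_i)\cap\{u\le t\})&\ge c\,\mu(B(x,s_i))\qquad\text{if }s_i\ge s(x).
\label{stop2}
\end{align}
We divide the points $x$ into three classes.

\emph{Class I: $\mu(5B_x\cap A(t+K))<\theta\mu(5B_x)$.} Choose disjoint balls
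$B_{x_j}$ of this class such that the balls $5B_{x_j}$ cover the class. By
\eqref{stop1}, the measure of the class is at most
\[
\sum_j\mu(5B_{x_j}\cap A(t+K))\le C\theta\sum_j\mu(B_{x_j})\le C_1\theta\,\mu(A(t)).
\]

\emph{Class II: $x$ is not in Class I, and $s(x)\ge\rho$.} Let $B=5B_x$. Its
radius is $r=5s(x)\le30R$, so $\sigma B\subset B_1$ and
$r_{k_0}\le60(\sigma+1)R$. If $\theta_0$ is small, then \eqref{stop2} and the
definition of the class give \eqref{twosides}. Put $J=[t,t+K]$.

If $b\ge0$, then $\tau=\tau_{k_0}\le CR^b$ for every $M>k_0$. So Lemma~\ref{key}
applies for all such $M$ when $K_1$ is large. Since $\gamma\le-q$, for $r_M\le1$
we have
\[
r_M^{-q}\mu(\sigma B\cap\Gamma_{M-1})\le\nu_M(B_1\times\R),
\]
and this tends to $0$ as $M\to\infty$, by \eqref{totalmass}. Hence
\begin{equation}\label{II1}
\mu(B)\le C_\theta\,(r/K)^p\,\nu(\sigma B\times J).
\end{equation}

If $b<0$, we use the index $M$ fixed above. We have $M>k_0$ because
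$r\ge5\rho$, and $\tau=\tau_M\le(\kappa/2)^bK/K_1$. So Lemma~\ref{key} applies
when $K_1$ is large. One of the two terms in \eqref{keyineq} is at least
$\frac12$. If it is the first, we get \eqref{II1}. If it is the second, we use
$r\ge r_M$, $q\le p$ and $K^pr_M^{-p}\le C_\theta r_M^\gamma$ to get
\begin{equation}\label{II2}
\mu(B)\le C_\theta\,(r/r_M)^p\mu(\sigma B\cap\Gamma_{M-1})
\le C_\theta\,(r/K)^p\,\nu_M(\sigma B\times\R).
\end{equation}

By \eqref{dim} and \eqref{stop1},
\[
r^p\le CR^p\big(\mu(B_x)/\mu(B_0)\big)^{p/D}\le CR^pa(t)^{p/D}.
\]
Apply the $5r$-covering lemma to the balls $\sigma B$, and add \eqref{II1} or
\eqref{II2} over the resulting disjoint family. It follows that Class II has
measure at most $C_\theta\,a(t)^{p/D}(R/K)^p\,e(t,K)$.

\emph{Class III: $x$ is not in Class I, and $s(x)<\rho$.} This occurs only if
$b<0$. Choose $i$ with $\rho\le s_i<2\rho$. By \eqref{stop2} and \eqref{RD}, if
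$\kappa_0$ is small, the set of $y\in B(x,s_i)$ with $u(y)\le t$ and
$d(x,y)\ge\kappa_0\rho$ has measure at least $c\mu(B(x,s_i))$. Take
$K_1\ge\kappa_0^b$. For these $y$,
\[
u(x)-u(y)>K=K_1\rho^b\ge(\kappa_0\rho)^b\ge d(x,y)^b,
\]
so that $(x,y)\in E$. Consequently,
\[
\int_{\{y:\ (x,y)\in E,\ \kappa_0\rho\le d(x,y)<2\rho\}}
\frac{d(x,y)^\gamma}{V(x,y)}\,d\mu(y)\ge c\rho^\gamma.
\]
By Chebyshev's inequality, Class III has measure at most
$C\rho^{-\gamma}\En^{(\rho)}=CK_1^p(\rho/K)^p\En^{(\rho)}$.

Adding the three bounds and dividing by $\mu(B_0)$ gives \eqref{gl}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Put $\beta=1-p/D=p/p^*$, and fix $\theta\le\theta_0$ such that
$2^p((C_1+1)\theta)^\beta\le\frac12$. Now $\theta$ depends only on the data. We
first prove that, whenever $\mu(A(t_0))\le\frac12\mu(U)$,
\begin{equation}\label{onesided}
\|(u-t_0)_+\|^p_{L^{p^*,p}\left(U,\frac\mu{\mu(B_0)}\right)}
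\le C\,\frac{R^p\,\En(u;\Lambda B_0)}{\mu(B_0)}
+CR^{bp}\big(a(t_0)^\beta+\chi_{\{b<0\}}\big).
\end{equation}

For $j\ge0$ let $L_j=2^jK_1R^b$ and $t_{j+1}=t_j+L_j$. Write $a_j=a(t_j)$ and
$e_j=e(t_j,L_j)$, and let $\rho_j$ be the length associated with $K=L_j$. The
intervals $[t_j,t_{j+1}]$ overlap only at their endpoints. If $b<0$, then
$\rho_j=2^{j/b}R$ decreases geometrically, so each index $M$ and each distance
$d(x,y)$ contributes to at most $C$ of the numbers $e_j$. By \eqref{totalmass},
\begin{equation}\label{sume}
\sum_{j\ge0}e_j\le C\,\En(u;\Lambda B_0).
\end{equation}
This estimate takes the place of the truncation property.

Young's inequality with exponents $D/p$ and $1/\beta$ turns \eqref{gl} into
\[
a_{j+1}\le(C_1+1)\theta\,a_j+\Big(\frac{\rho_j}R\Big)^D
+C\Big(\frac{R^pe_j}{L_j^p\mu(B_0)}\Big)^{1/\beta}.
\]
Raise this to the power $\beta<1$ and multiply by $L_{j+1}^p=2^pL_j^p$. We obtain
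\begin{equation}\label{rec}
L_{j+1}^pa_{j+1}^\beta\le\tfrac12L_j^pa_j^\beta
+2^pL_j^p\Big(\frac{\rho_j}R\Big)^{D-p}+C\,\frac{R^pe_j}{\mu(B_0)}.
\end{equation}
The middle term vanishes if $b\ge0$. If $b<0$, it equals
$2^pL_0^p(\rho_j/R)^{D+\gamma}$, and these numbers have sum at most $CR^{bp}$
because $\gamma>-D$. Sum \eqref{rec} over finitely many $j$, absorb the first
term on the right, and use \eqref{sume}. This bounds $\sum_jL_j^pa_j^\beta$ by
the right side of \eqref{onesided}. Since $t_{j+1}-t_0\le2L_j$,
\[
\int_0^\infty s^{p-1}a(t_0+s)^\beta\,ds
\le\sum_{j\ge0}(t_{j+1}-t_0)^pa_j^\beta\le2^p\sum_{j\ge0}L_j^pa_j^\beta,
\]
and \eqref{onesided} is proved.

Finally, let $c$ be a median of $u$ on $U$. Apply \eqref{onesided} to $u$ with
$t_0=c$, and to $-u$ with $t_0=-c$. Since $B_0\subset U$ and
$a(t_0)\le\mu(3B_0)/\mu(B_0)\le C$, we get \eqref{mainineq} for $\lambda=1$, and
hence for every $\lambda>0$.\qed

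\section{Euclidean inequalities and their sharpness}

\subsection{Proof of Theorem \ref{cube}}

Let $-n<\gamma\le-1$. Take $X=Q$, with the Euclidean distance and Lebesgue
measure. Then \eqref{dim} holds with $D=n$. The balls of $X$ are convex, so
\eqref{PI} holds with $q=\sigma=1$. Also $V(x,y)$ is comparable to $|x-y|^n$. All
these constants depend only on $n$. Theorem~\ref{main} with $B_0=X$ and
$R=2\diam Q$ gives \eqref{cubeineq}.

For the converse, let $Q=(0,1)^n$ and $\lambda=1$. If $\gamma>-1$, take
$u=K\chi_{\{x_1>1/2\}}$. Then
\[
\Phi_1(u;Q)\le2\int_{Q\cap\{x_1>1/2\}}\int_{Q\cap\{y_1<1/2\}}
|x-y|^{\gamma-n}\,dy\,dx<\infty,
\]
with a bound independent of $K$. The left side of \eqref{cubeineq} is a positive
multiple of $K$, so \eqref{cubeineq} fails.

Let $\gamma\le-n$, so that $b<0$. Fix $\varrho\le\frac1{10}$ with
$\varrho^b\ge2$, and let $0<\varepsilon<1$. Choose disjoint balls $B_i\subset Q$
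of radii $\varepsilon\varrho^i$, and put
\[
u=\sum_{i=1}^N\varrho^{ib}\chi_{B_i},\qquad
\Sigma_N=\sum_{i=1}^N\varrho^{i(n+\gamma)}\ge N.
\]
If $u(x)-u(y)>|x-y|^b$, then $x\in B_i$ for some $i$, and $|x-y|>\varrho^i$.
Hence
\[
\Phi_1(u;Q)\le C\sum_{i=1}^N|B_i|\,\varrho^{i\gamma}\le C\varepsilon^n\Sigma_N.
\]
On the other hand, $u$ vanishes on at least half of $Q$, and
$|\{u>s\}|\ge|B_i|$ on the disjoint intervals
$\frac12\varrho^{ib}<s<\varrho^{ib}$. Therefore
\[
\inf_{c\in\R}\|u-c\|^p_{L^{p^*,p}(Q)}
\ge c\sum_{i=1}^N\varrho^{ibp}(\varepsilon\varrho^i)^{n-p}
=c\,\varepsilon^{n-p}\Sigma_N.
\]
So \eqref{cubeineq} would give
$\varepsilon^{n-p}\Sigma_N\le C(\varepsilon^n\Sigma_N+1)$. Letting $N\to\infty$
and then $\varepsilon\to0$, we reach a contradiction.\qed

\subsection{Proof of Theorem \ref{iso}}

In the rest of the paper $X=\R^n$, $D=n$, $q=1$ and $\gamma=-p$, so $b=0$. By
homogeneity we take $\delta=1$. Since $I_1(|u|)\le I_1(u)$, we may assume that
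$u\ge0$ and that $I:=I_1(u)<\infty$. Put
\[
G(x)=\int_{\{y:\ |u(x)-u(y)|>1\}}\frac{dy}{|x-y|^{n+p}},
\qquad\text{so that}\quad \int_{\R^n}G\,dx=I.
\]
If $0<m(t)<\infty$, then $u\le t$ on at least half of any ball of measure
$2m(t)$. As in \cite{SV}, taking this ball centered at $x$ gives
\begin{equation}\label{elementary}
G(x)\ge c\,m(t)^{-p/n}\qquad\text{whenever }u(x)>t+1.
\end{equation}

Now let $p=1$. Fix $\theta\le\theta_0$ with $C_1\theta\le\frac14$, and let
$K=K_1$. The measures $\nu_k$ do not depend on $B_0$. By Lemma~\ref{lemmass}, the
measure $\omega(J)=\sum_{k\in\Z}\nu_k(\R^n\times J)$ satisfies
$\omega(\R)\le CI$. For fixed $t>0$, Proposition~\ref{goodlambda} applies to
$B_0=B(0,R)$ when $R$ is large. Multiply \eqref{gl} by $|B_0|$ and let
$R\to\infty$. We get
\begin{equation}\label{glglobal}
m(t+K)\le\tfrac14m(t)+C\,m(t)^{1/n}\,\omega([t,t+K]).
\end{equation}

Split $\{t>0:m(t)>0\}$ into the set $\mathcal S$ where $m(t+K)>\frac12m(t)$ and
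the remaining set $\mathcal F$. For $t\in\mathcal S$, \eqref{glglobal} gives
$m(t)^{1-1/n}\le C\omega([t,t+K])$. Hence
\[
\int_{\mathcal S}\frac{m(t+1)}{m(t)^{1/n}}\,dt
\le C\int_\R\omega([t,t+K])\,dt=CK\omega(\R)\le CI.
\]

For $l\in\Z$ let $\mathcal F_l=\{t\in\mathcal F:2^l\le m(t)<2^{l+1}\}$. If
$t\in\mathcal F_l$, then $m(t+K)<2^l$. Thus $\mathcal F_l$ has diameter at most
$K$. Fix $x\in\R^n$. If $\mathcal F_l$ contains some $t<u(x)-1$, then
$2^{-l/n}\le CG(x)$, by \eqref{elementary}. Summing a geometric series over these
$l$, we find
\[
\int_{\mathcal F\cap\{t<u(x)-1\}}m(t)^{-1/n}\,dt\le CK\,G(x).
\]
Integration in $x$ and Fubini's theorem yield
$\int_{\mathcal F}m(t+1)\,m(t)^{-1/n}\,dt\le CI$. This completes the proof.\qed

\subsection{Proof of Theorem \ref{global}}

We keep the reductions above, now for $1\le p<n$.

(a) For $t\ge1$ we have $m(t)<\infty$. So \eqref{onesided} applies with $t_0=t$
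and $B_0=B(0,R)$, when $R$ is large. Multiply it by $|B_0|^\beta$, note that
$R^p|B_0|^{\beta-1}$ is a constant, and let $R\to\infty$. This gives
\[
\|(u-t)_+\|^p_{L^{p^*,p}(\R^n)}\le CI+C\,m(t)^{p/p^*},
\]
which is the first assertion.

Integrating \eqref{elementary} over $\{u>t+1\}$ gives
$m(t+1)\le C_2I\,m(t)^{p/n}$, with $C_2\ge1$. Hence the numbers
$y_j=m(1+j)\,(C_2I)^{-n/(n-p)}$ satisfy $y_{j+1}\le y_j^{p/n}$ and
$y_0\le e+m(1)/m_*$. For $j=\lceil h(u)\rceil$ it follows that
\[
y_j\le\big(e+m(1)/m_*\big)^{(p/n)^j}\le e.
\]
If $t\ge h(u)+2$, then $m(t)\le m(1+j)\le Cm_*$. Since
$m_*^{1/p^*}=I^{1/p}$, the second assertion follows.

(b) Let $0<\varepsilon\le2^{-p}$. Define $R_1=1$ and
$R_{j+1}^p=2^jR_j^n/\varepsilon$, so that $R_{j+1}\ge2R_j$. Put
\[
u=\sum_{j=1}^N\chi_{B(0,R_j)}.
\]
The function $u$ is integer valued. So $u(x)-u(y)>1$ exactly when $|x|<R_j$ and
$|y|\ge R_{j+1}$ for some $1\le j\le N-1$. The integral of $|x-y|^{-n-p}$ over
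the $j$th of these sets is comparable to $R_j^nR_{j+1}^{-p}=2^{-j}\varepsilon$.
Therefore
\[
c\,\varepsilon\le I_1(u)\le C\varepsilon,
\]
with constants independent of $N$ and $\varepsilon$. Since
$(u-(N-1))_+=\chi_{B(0,1)}$, the inequality in (b) holds for all $N\ge2$ once
$\varepsilon$ is small in terms of $C_0$. Fix such an $\varepsilon$.

From the recursion
\[
\log R_{j+1}=\frac np\log R_j+\frac1p\Big(j\log2+\log\frac1\varepsilon\Big)
\]
we get $\log R_N\le C(n/p)^N\log(1/\varepsilon)$. Moreover $m(1)\le CR_N^n$ and
$m_*\ge c\,\varepsilon^{n/(n-p)}$. Hence
\[
\log\big(e+m(1)/m_*\big)\le C\,(n/p)^N\log(1/\varepsilon).
\]
Taking logarithms gives $h(u)\le N+A$, where $A$ depends only on $n$, $p$ and
$\varepsilon$.\qed

\end{document}
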